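\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\utau}{\underline{\tau}}
\newcommand{\ueta}{\underline{\eta}}
\newcommand{\tA}{\tilde A}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notations}
\numberwithin{equation}{section}

\title{A short proof of nonlinear geometric optics\\ for reflecting uniformly stable pulses}
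\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulombel and Williams showed that a weakly nonlinear pulse of width $\eps$, prescribed on a uniformly stable
noncharacteristic boundary, generates a solution whose lifespan does not shrink with $\eps$, and that this solution
is close in $L^\infty$ to a sum of pulses governed by Burgers-type equations. We give a short proof of their theorem
in its full generality. The only substantial input is the classical linear theory of hyperbolic boundary problems,
with no small parameter. The proof uses no singular pseudodifferential calculus, correctors, moment-zero
approximations or weighted spaces, and the profiles need no separate construction. It requires fewer derivatives
of the data and gives the error bound $O(\sqrt\eps)$, whose exponent is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

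This paper concerns short pulses sent into a half-space by the boundary data of a quasilinear hyperbolic system.
In the weakly nonlinear regime the solution should split into finitely many pulses, one for each incoming
characteristic phase, with profiles that evolve independently. The formal theory is due to Hunter, Majda and
Rosales \cite{HMR} and to Majda and Artola \cite{MA}, and a single pulse in free space was treated rigorously by
Alterman and Rauch \cite{AR1}. For uniformly stable boundary problems the expansion was justified by Coulombel and
Williams \cite[Theorems 1.12 and 1.14]{CW}. Our aim is to prove their result by a much shorter route.

The proof in \cite{CW} has three parts. Exact solutions are obtained by symmetrizing and microlocally diagonalizing
a singular system, following Williams \cite{W1}, in the pseudodifferential calculus of \cite{CGW}. Profiles are then
constructed in weighted Sobolev spaces. Finally the two Picard iterations are compared step by step, using
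correctors built from moment-zero approximations, a device inspired by \cite{AR2}.

Later work on pulses at boundaries has kept some or all of these tools. The singular calculus is used for weakly
stable problems in \cite{CW2}, and moment-zero approximations are used for diffraction in \cite{WW}. The closest
result to ours in terms of rate is that of Williams \cite{W2}. He obtains an $O(\sqrt\eps)$ error for
\emph{semilinear} strictly hyperbolic systems with variable coefficients, and smooth data compactly supported in
the fast variable, by means of correctors and conormal estimates. That argument does not cover quasilinear systems.

The present proof rests on three observations.

1) The singular system is a one-parameter family of ordinary boundary problems whose coefficients are uniformly
Lipschitz. Its $L^2$ estimate is the classical Kreiss estimate, integrated over the parameter.

2) Translating each mode in the fast variable removes the singular term from the equation. The translated solution
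has a bounded normal derivative, and $L^\infty$ bounds follow from Sobolev's inequality.

3) The translated modes solve the profile equations up to a remainder whose integral along characteristics is
$O(\sqrt\eps)$. They therefore form a Cauchy family in $L^\infty$. This gives the profiles and the error estimate
together.

\subsection{Exact solutions and singular systems}

Write $x=(x',x_d)=(t,y,x_d)=(t,x'')\in\R^{1+d}$, with $x_0=t$ and $\partial_j=\partial_{x_j}$. A perturbation
$\eps u_\eps$ of a constant solution of a quasilinear boundary problem satisfies a system of the form
\begin{align}\label{orig}
\begin{split}
&\sum_{j=0}^d A_j(\eps u_\eps)\,\partial_j u_\eps=\cF(\eps u_\eps)\,u_\eps\quad\text{in }x_d\ge0,\\
&B(\eps u_\eps)\,u_\eps|_{x_d=0}=G\Big(x',\frac{\phi_0(x')}{\eps}\Big),\qquad u_\eps=0\ \text{ in }t<0 .
\end{split}
\end{align}
The $N\times N$ matrices $A_j,\cF$ and the $p\times N$ matrix $B$ are real and smooth on $\R^N$. The boundary phase
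is $\phi_0(x')=\beta\cdot x'$, with $\beta=(\utau,\ueta)\in\R^d\setminus\{0\}$. We will assume that $A_d(0)$ is
invertible, and for $v$ near $0$ we put
\[
\tA_j:=A_d^{-1}A_j,\qquad F:=A_d^{-1}\cF,\qquad \Lambda(v):=\sum_{j=0}^{d-1}\beta_j\tA_j(v),\qquad
L(v):=\partial_d+\sum_{j=0}^{d-1}\tA_j(v)\,\partial_j .
\]
As in \cite{JMR,W1,CW}, we seek $u_\eps(x)=U_\eps(x,\phi_0/\eps)$, where $U_\eps(x,\theta)$, $\theta\in\R$, solves
the singular system
\begin{align}\label{sing}
\begin{split}
&\cL_\eps(U_\eps)\,U_\eps=F(\eps U_\eps)\,U_\eps,\qquad
\cL_\eps(V):=\partial_d+\sum_{j=0}^{d-1}\tA_j(\eps V)\Big(\partial_j+\frac{\beta_j}{\eps}\partial_\theta\Big),\\
&B(\eps U_\eps)\,U_\eps|_{x_d=0}=G(x',\theta),\qquad U_\eps=0\ \text{ in }t<0 .
\end{split}
\end{align}

We use two ways of looking at $\cL_\eps$. First, for $z\in\R$ define the \emph{slice}
$W^{[z]}(x):=W(x,z+\phi_0/\eps)$ of a function $W(x,\theta)$. The chain rule and Fubini's theorem give
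\begin{equation}\label{slice}
\big(\cL_\eps(V)\,U\big)^{[z]}=L(\eps V^{[z]})\,U^{[z]},\qquad
\int_\R|W^{[z]}|^2_{L^2(x)}\,\dd z=|W|^2_{L^2(x,\theta)} ,
\end{equation}
and the second identity also holds on the boundary. Second, $\cL_\eps(V)=D_\eps+\cT_\eps(V)$, where
\begin{equation}\label{split}
D_\eps:=\partial_d+\frac1\eps\Lambda(0)\,\partial_\theta,\qquad
\cT_\eps(V):=\sum_{j=0}^{d-1}\tA_j(\eps V)\,\partial_j+\frac{\Lambda(\eps V)-\Lambda(0)}{\eps}\,\partial_\theta .
\end{equation}
Here $D_\eps$ has constant coefficients, while $\cT_\eps(V)$ is tangential and is not singular as $\eps\to0$.

\subsection{Assumptions and main results}

The following hypotheses are those of \cite{CW}. In particular, no symmetry of the $A_j$ is required.

\begin{ass}\label{hyp}
We have $A_0=I$. For $v$ near $0$ and $\xi\in\R^d\setminus\{0\}$, the matrix $\sum_{j=1}^d\xi_jA_j(v)$ is
diagonalizable, with real eigenvalues $\lambda_1(v,\xi)<\dots<\lambda_q(v,\xi)$ of constant multiplicities.
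The matrix $A_d(0)$ is invertible and has $p$ positive eigenvalues, counted with multiplicity.
\end{ass}

For $\zeta=(\tau-i\gamma,\eta)$ let
$\cA(\zeta):=-i\big((\tau-i\gamma)\tA_0(0)+\sum_{j=1}^{d-1}\eta_j\tA_j(0)\big)$. When $\gamma>0$, the stable
subspace $\E^s(\zeta)$ of this matrix has dimension $p$. It extends continuously to all $\zeta\neq0$ with
$\gamma\ge0$; see \cite{K,M1}.

\begin{ass}[Uniform stability]\label{stab}
The map $B(0):\E^s(\zeta)\to\C^p$ is bijective for every $\zeta\ne0$ with $\gamma\ge0$.
\end{ass}

\begin{ass}[Hyperbolic boundary frequency]\label{freq}
The matrix $\Lambda(0)=i\cA(\beta)$ is diagonalizable with real eigenvalues.
\end{ass}

\textbf{Interior phases.} Write the spectral decomposition of $\Lambda(0)$ as
\[
\Lambda(0)=-\sum_{m=1}^M\omega_mP_m ,
\]
with distinct real numbers $\omega_m$ and real projectors $P_m$. We equip $\R^N$ with a scalar product for which
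the $P_m$ are orthogonal. The interior phases are $\phi_m:=\phi_0+\omega_mx_d$. The range of $P_m$ is the kernel of
$\utau I+\sum_{j=1}^{d-1}\ueta_jA_j(0)+\omega_mA_d(0)$. Since $\beta\neq0$, it follows that
$(\ueta,\omega_m)\ne0$ and that $\utau+\lambda_{k_m}(0,\ueta,\omega_m)=0$ for exactly one index $k_m$. Define
\[
{\bf v}_m:=\nabla_\xi\lambda_{k_m}(0,\ueta,\omega_m),\qquad \kappa_m:=({\bf v}_m)_d,\qquad
c_m(w):=\dd_v\lambda_{k_m}(0,\ueta,\omega_m)\cdot w .
\]
The sets of incoming and outgoing indices are $\cI:=\{m:\kappa_m>0\}$ and $\cO:=\{m:\kappa_m<0\}$.
The next lemma is classical; see \cite{Lax,CG}. A proof is included in Appendix \ref{app}.

\begin{lem}\label{alg}
(a) Each $\kappa_m$ is nonzero, and for $1\le j\le d-1$ and $w\in\R^N$,
\[
P_m\tA_0(0)P_m=\frac{1}{\kappa_m}P_m,\quad P_m\tA_j(0)P_m=\frac{({\bf v}_m)_j}{\kappa_m}P_m,\quad
P_m\big(\dd\Lambda(0)\cdot w\big)P_m=\frac{c_m(w)}{\kappa_m}P_m .
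\]
(b) $B(0)$ is an isomorphism from $\bigoplus_{m\in\cI}\Ran P_m$ onto $\R^p$.
\end{lem}

\begin{nota}
(a) Let $\omega_T:=\{x:t<T,\ x_d\ge0\}$ and $\Omega_T:=\omega_T\times\R_\theta$. Their parts in $\{x_d=0\}$ are
$b\omega_T$ and $b\Omega_T$. The symbol $\partial'$ stands for derivatives in $(x',\theta)$, and
$H^\infty:=\bigcap_kH^k$.

(b) The norm of $H^k_T:=H^k(b\Omega_T)$ is $\langle\cdot\rangle_k$. The norms of $L^2(x_d,H^k_T)$ and
$L^\infty(x_d,H^k_T)$ are $|\cdot|_{0,k}$ and $|\cdot|_{\infty,k}$. For $U$ defined on $\Omega_T$,
$\langle U\rangle_k$ is the norm of its trace on $x_d=0$.

(c) We set $E^s_T:=C(x_d,H^s_T)\cap L^2(x_d,H^{s+1}_T)$ and
\[
\tn U:=|U|_{0,s+1}+|D_\eps U|_{0,s}+\sqrt T\,\langle U\rangle_{s+1}.
\]

(d) Constants denoted by $C$ or $c$ are positive and depend only on the system, $\beta$ and $s$.
\end{nota}

\textbf{Main results.} The first theorem provides exact solutions on a fixed time interval.

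\begin{theo}\label{exist}
Let Assumptions \ref{hyp}, \ref{stab} and \ref{freq} hold, let $s>\frac{d+3}{2}$ be an integer, and let
$G\in H^{s+1}(\R^d\times\R;\R^p)$ vanish in $t<0$. There are $\eps_0,T\in(0,1]$ such that, for $0<\eps\le\eps_0$,
the system \eqref{sing} has a unique solution $U_\eps\in E^s_T$. It satisfies $\tn{U_\eps}\le1$, and
$u_\eps(x):=U_\eps(x,\phi_0/\eps)$ is the only solution of \eqref{orig} in $C^1(\omega_T)$.
\end{theo}

The second is the justification of geometric optics.

\begin{theo}\label{main}
With the hypotheses and the time $T$ of Theorem \ref{exist}, the profile system \eqref{prof} below has a unique
solution $\sigma_1,\dots,\sigma_M\in C^1(\Omega_T)$ that is bounded together with its first derivatives. The
profiles tend to $0$ as $|\theta|\to\infty$, and $\sigma_m=0$ for $m\in\cO$. After decreasing $\eps_0$ if
necessary, we have
\begin{equation}\label{rate}
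|u_\eps-u^a_\eps|_{L^\infty(\omega_T)}\le C\sqrt\eps\quad\text{for }0<\eps\le\eps_0,\qquad\text{where }\
u^a_\eps(x):=\sum_{m\in\cI}\sigma_m\Big(x,\frac{\phi_m(x)}{\eps}\Big).
\end{equation}
\end{theo}

\begin{rem}
Theorems 1.12 and 1.14 of \cite{CW} assume $s\ge3d+5+\frac{d+1}2$ and give the rate $\eps^{1/(2M_1+5)}$, with
$M_1=\lceil d/2+3\rceil$. That exponent is at most $1/13$, so both theorems are contained in the statements above.
In \cite{CW} the $L^\infty$ bound is deduced from an error estimate in $E^{s-3}_T$ for data with polynomial weights
in $\theta$ (Theorem 4.16 there). We neither use nor reprove that intermediate estimate, and we need no weights.
Remark \ref{sharp} shows that the exponent $1/2$ in \eqref{rate} cannot be raised.
\end{rem}

\subsection{Profile equations}

Put $Y_m:=\partial_t+{\bf v}_m\cdot\nabla_{x''}$ and $E_m:=\kappa_mP_mF(0)$. The profile $\sigma_m(x,\theta)$ takes
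values in $\Ran P_m$, and the equations are
\begin{align}\label{prof}
\begin{split}
&Y_m\sigma_m+c_m(\sigma_m)\,\partial_\theta\sigma_m=E_m\sigma_m,\qquad m=1,\dots,M,\\
&B(0)\sum_{m=1}^M\sigma_m|_{x_d=0}=G,\qquad \sigma_m=0\ \text{ in }t<0 .
\end{split}
\end{align}
By Lemma \ref{alg}(a), the first line is $\kappa_m$ times the equation
\[
P_m\Big(L(0)\sigma_m+(\dd\Lambda(0)\cdot\sigma_m)\,\partial_\theta\sigma_m-F(0)\sigma_m\Big)=0 .
\]
Written in bases of the spaces $\Ran P_m$, \eqref{prof} is thus the leading order system of \cite[section 5]{CW}.

\subsection{Error analysis}

The operator that links \eqref{sing} to \eqref{prof} is
\begin{equation}\label{filter}
(S_\eps U)(x,\theta):=\sum_{m=1}^MP_m\,U\Big(x,\theta-\frac{\omega_mx_d}{\eps}\Big),
\qquad\text{which satisfies }\ \partial_dS_\eps U=S_\eps D_\eps U .
\end{equation}
For each $x_d$ it is an isometry of every $H^k_T$. Setting $\sigma^\eps_m:=P_mS_\eps U_\eps$, we have the
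\emph{exact} representation
\begin{equation}\label{repr}
U_\eps(x,\theta)=\sum_{k=1}^M\sigma^\eps_k\Big(x,\theta+\frac{\omega_kx_d}{\eps}\Big),\qquad
u_\eps(x)=\sum_{k=1}^M\sigma^\eps_k\Big(x,\frac{\phi_k(x)}{\eps}\Big).
\end{equation}
It therefore suffices to show that the $\sigma^\eps_m$ converge uniformly at the rate $\sqrt\eps$. Seen from a
characteristic of the $m$-th mode, every other mode passes by at a speed of order $1/\eps$. Being square integrable
in $\theta$, it contributes only $O(\sqrt\eps)$. These contributions contain derivatives of $U_\eps$, but Theorem
\ref{exist} has already bounded those.

Several ingredients are borrowed. The spaces $E^s_T$ and the outline of the iteration in section \ref{exact} come
from \cite{W1,CW}. Conjugation by the fast evolution is the filtering method of singular limits \cite{S,JMR}, used
here with $x_d$ as the evolution variable. Integrating one family of waves along the characteristics of another is
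a basic tool in one space dimension \cite{J}, and the weakness of transversal interactions underlies the
justification of geometric optics by DiPerna and Majda \cite{DM}. Square root bounds for $L^2$ waves with different
speeds are familiar from secular growth estimates \cite{La}. The contribution of this paper is to show that these
ideas, together with \eqref{slice}, suffice for the multidimensional boundary problem.

\section{Exact solution of the singular problem}\label{exact}

In this section we prove Theorem \ref{exist}. We start from the linear theory of uniformly stable boundary problems
with Lipschitz coefficients, due to Kreiss, Majda, Mokrane and M\'etivier. See \cite[chapter 9]{BS} for the form
used here, and also \cite{K,M1,M2}. Uniform stability is an open condition, so this theory applies to the pairs
$(L(v),B(0))$ with $v$ small.

\begin{theo}[Classical linear theory]\label{kreiss}
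Under Assumptions \ref{hyp} and \ref{stab} there is $\delta>0$ such that, for every $K>0$, there are
$C_0,\gamma_0\ge1$ with the following properties. Let $T>0$, and let $v\in W^{1,\infty}(\omega_T)$ satisfy
$|v|\le\delta$ and $|\nabla v|\le K$.

(a) If $u\in H^1(\omega_T)$ vanishes in $t<0$, and $f:=L(v)u$, $g:=B(0)u|_{x_d=0}$, then for $\gamma\ge\gamma_0$,
\begin{equation}\label{kest}
\sqrt\gamma\,|e^{-\gamma t}u|_{L^2(\omega_T)}+|e^{-\gamma t}u|_{L^2(b\omega_T)}\le
C_0\Big(\frac1{\sqrt\gamma}|e^{-\gamma t}f|_{L^2(\omega_T)}+|e^{-\gamma t}g|_{L^2(b\omega_T)}\Big).
\end{equation}

(b) If $v,f\in H^\infty(\omega_T)$ and $g\in H^\infty(b\omega_T)$ vanish in $t<0$, then the problem $L(v)u=f$,
$B(0)u|_{x_d=0}=g$ has a unique solution $u\in H^\infty(\omega_T)$ vanishing in $t<0$. For $k\ge1$ it satisfies
$|u|_{H^k}\le C_k(|f|_{H^k}+|g|_{H^k})$, where $C_k$ depends only on $k$, $T$ and a bound for
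$|v|_{W^{k,\infty}}$.
\end{theo}

We also use standard calculus in Sobolev spaces \cite[appendix C]{BS}. The constants do not depend on $T$, because
the half-spaces $b\Omega_T$ are translates of one another. Since $s>\frac{d+1}2+1$, the space $H^s_T$ is an algebra
and embeds in $C^1\cap W^{1,\infty}$. For smooth $\Phi$ and $|\alpha|\le s+1$, Moser's inequalities read
\begin{equation}\label{moser}
\langle\Phi(V)-\Phi(0)\rangle_k\le C_\Phi\langle V\rangle_k,\qquad
\big\langle[\partial'^\alpha,a]\,w\big\rangle_0\le
C\big(|\partial'a|_{L^\infty}\langle w\rangle_s+\langle\partial'a\rangle_s|w|_{L^\infty}\big),
\end{equation}
where $C_\Phi$ depends on $k$ and on the $C^k$ norm of $\Phi$ on a ball containing $0$ and the range of $V$.

\subsection{Main estimate for the linearized singular problem}

We first show that $\tn\cdot$ controls the sup norm. By \eqref{filter} and the fundamental theorem of calculus in
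$x_d$,
\[
|U|^2_{\infty,s}=|S_\eps U|^2_{\infty,s}\le2\,|S_\eps U|_{0,s}\,|\partial_dS_\eps U|_{0,s}
=2\,|U|_{0,s}\,|D_\eps U|_{0,s}.
\]
Hence there is a constant $C_*$, independent of $\eps$ and $T$, such that
\begin{equation}\label{embed}
|U|_{\infty,s}\le\tn U,\qquad |U|_{L^\infty}+|\partial'U|_{L^\infty}\le C_*\tn U .
\end{equation}

From now on $T\le1$, $\eps\le1$ and $\eps(C_*+1)\le\delta$. Set $Q_\eps(V):=(B(\eps V)-B(0))V$. On the ball
$|V|\le C_*+1$, the coefficients of $\cT_\eps(V)$ and the functions $F(\eps V)V$ and $\eps^{-1}Q_\eps(V)$ are smooth
in $V$, and each of their derivatives is bounded uniformly in $\eps$. The iterates will lie in the set
\[
\cB:=\big\{V\in H^\infty(\Omega_T):\ V=0\text{ in }t<0,\ \ \tn V\le1,\ \ |\eps D_\eps V|_{L^\infty}\le1\big\}.
\]

\begin{prop}\label{linear}
There are $T_1>0$ and $C$ such that the following holds for $T\le T_1$ and $V\in\cB$. If $f\in H^\infty(\Omega_T)$
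and $g\in H^\infty(b\Omega_T)$ vanish in $t<0$, then the problem
\[
\cL_\eps(V)\,U=f,\qquad B(0)\,U|_{x_d=0}=g,\qquad U=0\ \text{ in }t<0
\]
has a unique solution $U\in H^\infty(\Omega_T)$, and
\begin{align}
|U|_{0,0}+\sqrt T\,\langle U\rangle_0&\le C\big(T|f|_{0,0}+\sqrt T\,\langle g\rangle_0\big),\label{low}\\
\tn U&\le C\big(T|f|_{0,s+1}+\sqrt T\,\langle g\rangle_{s+1}\big).\label{high}
\end{align}
\end{prop}

\begin{proof}
\textbf{1. $L^2$ estimate.} By \eqref{slice}, the problem is equivalent to the family of problems
\begin{equation}\label{family}
L(v_z)\,u_z=f^{[z]},\qquad B(0)\,u_z|_{x_d=0}=g^{[z]},\qquad z\in\R,
\end{equation}
where $v_z:=\eps V^{[z]}$ and $u_z:=U^{[z]}$. We have $|v_z|\le\delta$, and
\[
\partial_jv_z=(\eps\partial_jV+\beta_j\partial_\theta V)^{[z]}\quad(j<d),\qquad
\partial_dv_z=(\eps D_\eps V-\Lambda(0)\partial_\theta V)^{[z]}.
\]
By \eqref{embed} and the definition of $\cB$, $|\nabla v_z|$ is bounded by a constant $K$ independent of $z$,
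$\eps$, $T$ and $V$. For $T\le1/\gamma_0$ we may apply \eqref{kest} with $\gamma=1/T$, and then
$e^{-1}\le e^{-\gamma t}\le1$ on $[0,T]$. Squaring and integrating in $z$ gives \eqref{low} for every solution in
$H^\infty$. Uniqueness follows.

\textbf{2. Existence.} In this step $\eps$ is fixed and constants may depend on $\eps$, $T$ and $V$. The linear
change of variables $\theta=z+\phi_0/\eps$ preserves $H^\infty(\Omega_T)$. So $v_z$, $f^{[z]}$, $g^{[z]}$ are smooth
functions of $z$ with values in $H^\infty$, and all derivatives of $v_z$ are bounded uniformly in $z$. Let $u_z$ be
the solution of \eqref{family} given by Theorem \ref{kreiss}(b). Then
\[
L(v_z)(u_{z+h}-u_z)=f^{[z+h]}-f^{[z]}-\big(L(v_{z+h})-L(v_z)\big)u_{z+h},
\]
with boundary data $g^{[z+h]}-g^{[z]}$. The estimates in Theorem \ref{kreiss}(b) show that $z\mapsto u_z$ is
continuous in every $H^k$, and then, after division by $h$, that it is differentiable. Its derivative solves a
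problem of the same kind, with data $\partial_zf^{[z]}-(\partial_zL(v_z))u_z$ and $\partial_zg^{[z]}$. By induction
$u_z$ is smooth in $z$, and
\[
|\partial_z^ju_z|_{H^k}\le C_{j,k}\sum_{i\le j}
\big(|\partial_z^if^{[z]}|_{H^{k+j}}+|\partial_z^ig^{[z]}|_{H^{k+j}}\big).
\]
The right side is square integrable in $z$. Thus the $u_z$ are the slices of a solution $U\in H^\infty(\Omega_T)$.

\textbf{3. Higher derivatives.} For $|\alpha|\le s+1$, the derivative $\partial'^\alpha$ commutes with $D_\eps$ and
$B(0)$. So $\partial'^\alpha U$ solves the same problem with data
$\partial'^\alpha f-[\partial'^\alpha,\cT_\eps(V)]U$ and $\partial'^\alpha g$. By \eqref{moser} and \eqref{embed},
\[
\big|[\partial'^\alpha,\cT_\eps(V)]U\big|_{0,0}\le
C\big(|\partial'V|_{L^\infty}|U|_{0,s+1}+|V|_{0,s+1}|\partial'U|_{L^\infty}\big)\le C\tn U .
\]
Hence \eqref{low} gives
\[
|U|_{0,s+1}+\sqrt T\,\langle U\rangle_{s+1}\le C\big(T|f|_{0,s+1}+\sqrt T\,\langle g\rangle_{s+1}+T\tn U\big).
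\]
Next, $D_\eps U=f-\cT_\eps(V)U$. Since $H^s_T$ is an algebra and $|V|_{\infty,s}\le1$, we have
$|\cT_\eps(V)U|_{0,s}\le C|U|_{0,s+1}$. Since $f$ vanishes in $t<0$, we also have
$|f|_{0,s}\le T|\partial_tf|_{0,s}$. Therefore
\[
|D_\eps U|_{0,s}\le T|f|_{0,s+1}+C|U|_{0,s+1}.
\]
Combining the last two displays and absorbing $CT\tn U$ for small $T$ proves \eqref{high}.
\end{proof}

\subsection{Construction of the exact solution}

\begin{proof}[Proof of Theorem \ref{exist}]
\textbf{1. Uniform bounds.} Let $\Gamma:=|G|_{H^{s+1}(\R^{d+1})}$. Convolve $G$ with a mollifier of radius $2^{-n}$
supported in $t>0$. This gives $G_n\in H^\infty$, vanishing in $t<0$, with $\langle G_n\rangle_{s+1}\le\Gamma$ and
$\langle G_n-G\rangle_0\le C2^{-n}\Gamma$. Starting from $U^0=0$, solve
\[
\cL_\eps(U^n)\,U^{n+1}=F(\eps U^n)\,U^n,\qquad B(0)\,U^{n+1}|_{x_d=0}=G_n-Q_\eps(U^n)|_{x_d=0},
\]
with $U^{n+1}=0$ in $t<0$. Suppose $U^n\in\cB$. By \eqref{moser}, $|F(\eps U^n)U^n|_{0,s+1}\le C$ and
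$\sqrt T\langle Q_\eps(U^n)\rangle_{s+1}\le C\eps$. Proposition \ref{linear} then gives
\[
\tn{U^{n+1}}\le C\,(T+\sqrt T\,\Gamma+\eps)\le1
\]
for $T$ and $\eps_0$ small. By \eqref{embed}, $D_\eps U^{n+1}=F(\eps U^n)U^n-\cT_\eps(U^n)U^{n+1}$ is bounded by $C$
in $L^\infty$. So $U^{n+1}\in\cB$ if $C\eps_0\le1$.

\textbf{2. Convergence.} For $n\ge1$, the difference $W^n:=U^{n+1}-U^n$ satisfies
\[
\cL_\eps(U^n)W^n=F(\eps U^n)U^n-F(\eps U^{n-1})U^{n-1}-\big(\cT_\eps(U^n)-\cT_\eps(U^{n-1})\big)U^n .
\]
The right side is bounded pointwise by $C|W^{n-1}|$. On the boundary,
$|B(0)W^n|\le|G_n-G_{n-1}|+C\eps|W^{n-1}|$. By \eqref{low}, the numbers
$\nu_n:=|W^n|_{0,0}+\sqrt T\langle W^n\rangle_0$ obey
\[
\nu_n\le C(T+\eps)\,\nu_{n-1}+C2^{-n}\Gamma .
\]
They are summable if $C(T+\eps_0)\le1/2$. Hence $U^n$ converges in $L^2$, together with its trace, to a limit
$U_\eps$. By weak compactness, $\tn{U_\eps}\le1$ and $|\eps D_\eps U_\eps|_{L^\infty}\le1$. In the equation the
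coefficients converge strongly and the derivatives weakly, so $U_\eps$ solves \eqref{sing}.

By \eqref{filter}, $S_\eps U_\eps\in H^1(x_d,H^s_T)$. Translations act continuously on $H^s_T$, so
$U_\eps\in E^s_T$. Any solution in $E^s_T$ is of class $C^1$, by Sobolev embedding for $\partial'U_\eps$ and by the
equation for $\partial_dU_\eps$. Its slice at $z$ solves \eqref{orig} with boundary data $G^{[z]}$.

\textbf{3. Uniqueness.} Both uniqueness assertions follow if $u:=U_\eps^{[z]}$ is the only $C^1$ solution with
boundary data $G^{[z]}$. This is the usual finite speed argument, with $\eps$ fixed. Let $\tilde u$ be another such
solution, and put
\[
w:=\tilde u-u,\qquad \varrho:=(1+|x''|^2)^{1/2},\qquad \ell:=t+\varrho/\mu ,
\]
where $\mu$ is a large constant. Suppose that $w\not\equiv0$ on $\omega_{T'}$ for some $T'<T$, and let $R$ be the
infimum of $\ell$ on $\omega_{T'}\cap\{w\neq0\}$. By continuity $w=0$ where $\ell\le R$ and $t\le T'$. So for some
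$R'>R$ we have $|\tilde u|\le C_*+1$ on the compact set $Z:=\omega_T\cap\{0\le t\le T',\ \ell\le R'\}$. Subtracting
the equations gives
\[
|L(\eps u)w|\le C'|w|\ \text{ on }Z,\qquad |B(0)w|\le C\eps|w|\ \text{ on }Z\cap\{x_d=0\},
\]
where $C'$ denotes constants that may depend on anything except $\gamma$.

Take $R''\in(R,R')$ and a smooth function $\chi$ equal to $1$ on $(-\infty,R'']$ and to $0$ on $[R',\infty)$. The
function $\tilde w:=e^{-\gamma\varrho/\mu}\chi(\ell)\,w$ satisfies, on $\omega_{T'}$,
\[
|e^{-\gamma t}L(\eps u)\tilde w|\le(C'+C\gamma/\mu)\,|e^{-\gamma t}\tilde w|+C'e^{-\gamma R''}{\bf 1}_Z .
\]
Apply \eqref{kest} to $\tilde w$, with $v=\eps u$ and the constant $K$ from the proof of Proposition \ref{linear}.
Choose $\eps_0$ small and $\mu$ large, in terms of $C_0$ and $C$ only. For large $\gamma$ the terms containing
$\tilde w$ on the right are then absorbed, leaving
$|e^{-\gamma\ell}\chi(\ell)w|_{L^2(\omega_{T'})}\le C'e^{-\gamma R''}$. Letting $\gamma\to\infty$ shows that $w=0$
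on $\omega_{T'}\cap\{\ell<R''\}$, which contradicts the definition of $R$.
\end{proof}

\section{Error analysis and construction of the profiles}\label{error}

Let $\sigma^\eps:=S_\eps U_\eps$, so that $\sigma^\eps_m=P_m\sigma^\eps$. These functions are $C^1$ and vanish in
$t<0$. Theorem \ref{exist}, \eqref{filter} and \eqref{embed} give
\begin{equation}\label{sbound}
|\sigma^\eps|_{0,s+1}+|\partial_d\sigma^\eps|_{0,s}\le1,\qquad
|\sigma^\eps|_{L^\infty}+|\partial'\sigma^\eps|_{L^\infty}\le C .
\end{equation}
In particular there is a constant $C_1$ with $|c_m(\sigma^\eps_m)|\le C_1$ for all $m$ and $\eps$.

\subsection{Estimate of the interaction integrals}

Define the remainder left by $\sigma^\eps_m$ in the profile equation,
\[
r^\eps_m:=Y_m\sigma^\eps_m+c_m(\sigma^\eps_m)\,\partial_\theta\sigma^\eps_m-E_m\sigma^\eps_m .
\]
The next proposition replaces the construction of correctors.

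\begin{prop}\label{inter}
Let $t\mapsto(t,x''(t),\theta(t))$ be a $C^1$ curve in $\Omega_T$, defined on an interval $J\subset[0,T)$, with
$\dot x''={\bf v}_m$ and $|\dot\theta|\le C_1$. If $\eps_0$ is small enough, then
\[
\int_J|r^\eps_m(t,x''(t),\theta(t))|\,\dd t\le C\sqrt\eps\qquad\text{for }0<\eps\le\eps_0 .
\]
\end{prop}

\begin{proof}
\textbf{1. A square integrable envelope.} Let
\[
h_\eps(\theta):=\sup_{x\in\omega_T}\big(|\sigma^\eps(x,\theta)|+|\partial'\sigma^\eps(x,\theta)|\big),
\]
a lower semicontinuous function. Since $s-1>d/2$, the space $H^1(x_d,H^{s-1}(x'))$ embeds in $L^\infty(\omega_T)$.
Apply this to $\sigma^\eps$ and $\partial'\sigma^\eps$ for almost every $\theta$, then square and integrate in
$\theta$. By \eqref{sbound},
\begin{equation}\label{envelope}
|h_\eps|_{L^2(\R)}\le C\big(|\sigma^\eps|_{0,s}+|\partial_d\sigma^\eps|_{0,s}\big)\le C .
\end{equation}

\textbf{2. Pointwise bound.} Since $U_\eps$ and $\partial'U_\eps$ are uniformly bounded, Taylor's formula in
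\eqref{sing} and \eqref{split} gives
\[
D_\eps U_\eps+\sum_{j=0}^{d-1}\tA_j(0)\,\partial_jU_\eps+(\dd\Lambda(0)\cdot U_\eps)\,\partial_\theta U_\eps
-F(0)U_\eps=O(\eps)\quad\text{in }L^\infty(\Omega_T).
\]
Apply $\kappa_mP_m$ and evaluate at $(x,\theta-\omega_mx_d/\eps)$. By \eqref{filter}, the first term becomes
$\kappa_m\partial_d\sigma^\eps_m(x,\theta)$. By \eqref{repr}, in the other terms $U_\eps$ becomes
\[
\sigma^\eps_m(x,\theta)+\sum_{k\ne m}\sigma^\eps_k(x,\psi_k),\qquad
\psi_k:=\theta+(\omega_k-\omega_m)\frac{x_d}{\eps},
\]
and the same holds for $\partial'U_\eps$. By Lemma \ref{alg}(a), the terms that involve only $\sigma^\eps_m$ add up
to $r^\eps_m$. Every other term is a bounded factor times $\sigma^\eps_k(x,\psi_k)$ or
$\partial'\sigma^\eps_k(x,\psi_k)$, for some $k\ne m$. Thus
\begin{equation}\label{point}
|r^\eps_m(x,\theta)|\le C\eps+C\sum_{k\ne m}h_\eps(\psi_k).
\end{equation}

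\textbf{3. Integration.} Along the curve, $\dot\psi_k=\dot\theta+(\omega_k-\omega_m)\kappa_m/\eps$. As
$(\omega_k-\omega_m)\kappa_m\ne0$, we have $|\dot\psi_k|\ge c/\eps$ for small $\eps_0$. The Cauchy--Schwarz
inequality and the change of variable $t\mapsto\psi_k$ yield
\[
\int_Jh_\eps(\psi_k)\,\dd t\le\Big(T\int_Jh_\eps(\psi_k)^2\,\dd t\Big)^{1/2}
\le\Big(\frac{T\eps}{c}\Big)^{1/2}|h_\eps|_{L^2(\R)} .
\]
The result follows from \eqref{envelope} and \eqref{point}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\textbf{1. The family $(\sigma^\eps)$ is Cauchy.} Let $0<\eps'\le\eps\le\eps_0$ and
$w_m:=\sigma^\eps_m-\sigma^{\eps'}_m$. Then
\[
\big(Y_m+c_m(\sigma^\eps_m)\,\partial_\theta\big)w_m
=E_mw_m-c_m(w_m)\,\partial_\theta\sigma^{\eps'}_m+r^\eps_m-r^{\eps'}_m .
\]
The right side is bounded by $C|w_m|+|r^\eps_m|+|r^{\eps'}_m|$. From a point $X\in\Omega_T$ with $t>0$, follow the
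integral curve of the vector field on the left backward in time, until it meets $\{t=0\}$ or leaves the domain
through $\{x_d=0\}$. Call the end point $X_0$. Proposition \ref{inter} applies to this curve for both $\eps$ and
$\eps'$, so Gronwall's lemma gives
\begin{equation}\label{gron}
|w_m(X)|\le C|w_m(X_0)|+C\sqrt\eps .
\end{equation}

If $m\in\cO$, then $x_d$ increases along the backward curve. So $X_0$ lies in $\{t=0\}$, where $w_m=0$, and
$|w_m|\le C\sqrt\eps$ on $\Omega_T$. On the boundary $\sigma^\eps=U_\eps$, so $B(0)\sigma^\eps=G+O(\eps)$ there, and
likewise for $\eps'$. Hence
\[
B(0)\sum_{m\in\cI}w_m=-B(0)\sum_{m\in\cO}w_m+O(\eps)=O(\sqrt\eps)\qquad\text{on }x_d=0 .
\]
By Lemma \ref{alg}(b), the incoming $w_m$ are $O(\sqrt\eps)$ on the boundary, and by \eqref{gron} they are
$O(\sqrt\eps)$ on $\Omega_T$. Therefore $\sigma^\eps$ converges uniformly as $\eps\to0$ to a function
$\sigma=\sum_m\sigma_m$, with $\sigma_m=P_m\sigma$, and
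\begin{equation}\label{conv}
|\sigma^\eps-\sigma|_{L^\infty(\Omega_T)}\le C\sqrt\eps .
\end{equation}

\textbf{2. The limit solves the profile equations.} The boundary condition in \eqref{prof} and the vanishing in
$t<0$ follow from uniform convergence. By \eqref{sbound}, $\partial_\theta\sigma^\eps\to\partial_\theta\sigma$
weak-$*$ in $L^\infty$, so
$c_m(\sigma^\eps_m)\partial_\theta\sigma^\eps_m\to c_m(\sigma_m)\partial_\theta\sigma_m$ in the sense of
distributions. Proposition \ref{inter}, applied to the lines with $\dot\theta=0$, and Fubini's theorem show that
$r^\eps_m\to0$ in $L^1_{\rm loc}$. So the interior equations in \eqref{prof} hold.

By \eqref{sbound} again, $\sigma\in H^1(x_d,H^s_T)$. Hence $\sigma$ and $\partial'\sigma$ are continuous and
bounded, and tend to $0$ as $|\theta|\to\infty$. Since $\kappa_m\ne0$, the equations show that the same is true of
$\partial_d\sigma$. For $m\in\cO$ we have $\dot\sigma_m=E_m\sigma_m$ along characteristics that start on $\{t=0\}$,
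so $\sigma_m=0$. Step 1, with all remainders equal to zero, proves the uniqueness of the solution of \eqref{prof}.

\textbf{3. Conclusion.} By \eqref{repr} and \eqref{conv},
\[
|u_\eps(x)-u^a_\eps(x)|\le\sum_{m=1}^M\Big|(\sigma^\eps_m-\sigma_m)\Big(x,\frac{\phi_m(x)}{\eps}\Big)\Big|
\le C\sqrt\eps\qquad\text{on }\omega_T. \qedhere
\]
\end{proof}

\begin{rem}[Optimality of the rate]\label{sharp}
Take $d=1$, $\beta=1$, and the linear problem
\[
(\partial_t+\partial_1)u_1=0,\qquad(\partial_t-\partial_1)u_2=u_1,\qquad u_1|_{x_1=0}=G(t,t/\eps),
\]
which satisfies all our assumptions. Let $G(t,\theta):=\chi(t)(1+\theta^2)^{-a/2}$, where $a>1/2$ and
$\chi\in C^\infty_c(\R)$ is positive on $(0,1)$ and zero elsewhere. Then $G\in H^\infty$. The second mode is
outgoing, so the second component of $u^a_\eps$ is zero. But for $0<t<1$ and $\eps\le1$,
\[
u_2(t,0)=\frac12\int_0^tG(t',t'/\eps)\,\dd t'\ge\frac{\eps^a}{2}\int_0^t\frac{\chi(t')}{(1+t'^2)^{a/2}}\,\dd t' .
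\]
As $a$ can be arbitrarily close to $1/2$, no larger exponent is possible in Theorem \ref{main}, however large $s$
is taken.
\end{rem}

\appendix
\section{The algebra of the hyperbolic region}\label{app}

\begin{proof}[Proof of Lemma \ref{alg}]
\textbf{1. Part (a).} Write $\xi=(\eta,\omega)$ and $\lambda=\lambda_{k_m}$, and let $\Pi(v,\xi)$ be the
eigenprojector of $\sum_j\xi_jA_j(v)$ for $\lambda(v,\xi)$. Both are smooth because the multiplicity is constant.
With $\tA:=\tau\tA_0(v)+\sum_{j=1}^{d-1}\eta_j\tA_j(v)$, we have
\[
(\omega I+\tA)\,\Pi=(\tau+\lambda)\,A_d^{-1}(v)\,\Pi .
\]
At the point $(v,\tau,\eta,\omega)=(0,\utau,\ueta,\omega_m)$ we have $\tau+\lambda=0$, $P_m(\omega I+\tA)=0$ and
$\Pi P_m=P_m$. Differentiate the identity at this point in an arbitrary direction, indicated by a dot, and multiply
by $P_m$ on both sides. This gives
\[
P_m\big(\dot\omega I+\dot{\tA}\big)P_m=(\dot\tau+\dot\lambda)\,P_mA_d^{-1}(0)P_m .
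\]
The direction $\omega$ gives $P_m=\kappa_mP_mA_d^{-1}(0)P_m$. So $\kappa_m\neq0$, and the first formula holds
because $\tA_0=A_d^{-1}$. The directions $\eta_j$ and $v$ give the other two.

\textbf{2. Part (b).} We have $\cA(\utau-i\gamma,\ueta)=\sum_mi\omega_mP_m-\gamma\tA_0(0)$. By part (a) and first
order perturbation theory for a semisimple eigenvalue \cite[chapter II, section 2.3]{Ka}, the eigenvalues near
$i\omega_m$ have the form $i\omega_m-\gamma/\kappa_m+o(\gamma)$ as $\gamma\downarrow0$, and their total projector
tends to $P_m$. They have negative real part exactly when $m\in\cI$. So $\E^s(\beta)$ is the complexification of
$\bigoplus_{m\in\cI}\Ran P_m$, and the claim follows from Assumption \ref{stab}.
\end{proof}

\end{document}
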